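\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The Equivariant Rim Hook Rule via a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equivariant rim hook rule of Bertiger, Mili\'cevi\'c, and Taipale computes equivariant quantum products on a Grassmannian from equivariant cup products on a larger one. We give a short proof that starts from the definition of the quantum product. The codimension formula for matrices of bounded rank shows that certain products of Euler classes have no quantum terms, and division with remainder by a Chern polynomial then produces the rim hooks. No quantum Chevalley formula, quantum Giambelli formula, presentation, or characterization of the quantum ring is assumed.
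\end{abstract}

\maketitle

\section{Introduction}

Quantum cohomology deforms the cup product of a variety by counts of rational curves. Grassmannians were among the first examples to be understood, through the work of Witten \cite{Wit}, Siebert and Tian \cite{ST}, and Bertram \cite{Ber}. The version that also records a group action is due to Givental and Kim \cite{GK,Kim}, and Mihalcea developed its Schubert calculus \cite{Mih1,Mih2}.

\subsection{Rim hook rules for the Grassmannian}

Bertram, Ciocan-Fontanine, and Fulton \cite{BCFF} showed that quantum products on $Gr(k,n)$ can be found by multiplying Schur polynomials and trading each rim hook of size $n$ for a factor $\pm q$. Sottile recast their rule as arithmetic modulo $n$ \cite{Sot}, and Buch gave an elementary proof using the kernel and span of a rational curve \cite{Buc}. The equivariant rule, in which the indices of the torus weights are also reduced modulo $n$, was discovered and proved by Bertiger, Mili\'cevi\'c, and Taipale \cite{BMT}. They build a candidate product and check an associativity identity for it with abacus diagrams and shifted Jacobi--Trudi determinants.

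Anderson and Nigro \cite[Section 7]{AN} later gave a much shorter derivation. In the spirit of Laksov's Schubert calculus on exterior powers \cite{Lak}, they observe that removing a rim hook, with its sign, amounts to reducing an index of a pure wedge modulo $n$. Korff and Vasilev have recently constructed the whole ring on an exterior power \cite{KV}.

Exterior powers make the combinatorics transparent, but an algebraic model still has to be matched with the ring defined by curves, Schubert basis included. The standard tool is Mihalcea's theorem that the equivariant quantum Chevalley formula characterizes this ring \cite[Corollary 7.1]{Mih1}. It rests on a vanishing theorem for equivariant Gromov--Witten invariants and on a recursion for all the structure constants. It is the key input to \cite{BMT} and \cite{KV}, and to the equivariant quantum Giambelli formula of \cite{Mih2}.

\subsection{Statement of the main theorem}

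We prove the following result, which is stated precisely as Theorem \ref{T:main}.

\begin{theorem}[\cite{BMT}]
To multiply two Schubert classes in $QH_T^*(Gr(k,n))$, it suffices to multiply the classes with the same indices in the equivariant cohomology of $Gr(k,2n-1)$, trade each $n$-rim hook for $\pm q$, and read the indices of the torus weights modulo $n$.
\end{theorem}

Our simplification is to dispense with the model, and hence with the matching. We evaluate symmetric polynomials directly in the quantum ring. This is a ring homomorphism by construction, so we only need its values on factorial Schur polynomials. Inside the $k\times(n-k)$ rectangle, we replace these by polynomials that are products of linear forms, and the computation comes down to the inequality
\[
(m-d)(k-d)>mk-dn \qquad (d\geq 1,\ m\leq n-k).
\]
The left side is the codimension of the $m\times k$ matrices of rank at most $d$, and the right side is the degree of a possible coefficient of $q^d$. Outside the rectangle, one row operation in a determinant removes one rim hook.

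Apart from textbook facts, we quote only the non-quantum formula \eqref{E:giambelli} for equivariant Schubert classes and the foundational properties of the quantum product in Section \ref{S:quantum}. The only nonzero curve count required is that of a single line. In particular, the Chevalley formula, the recursion, and the characterization theorem are all bypassed.

The overall plan follows Buch's non-equivariant proof \cite[Sections 5 and 7]{Buc}. The kernel of a curve is his idea, and Mihalcea applied it to equivariant invariants in \cite[Section 4]{Mih1}. Our row operation is the wedge computation of \cite{AN} written in coordinates. What we add is the argument of Section \ref{S:euler}, in which a change of basis available only in the equivariant setting removes all Schubert conditions from the geometry.

\subsection{Directions for future work}

The Euler classes of Section \ref{S:euler} also make sense in equivariant $K$-theory. Our vanishing argument uses the grading of cohomology, and it would be interesting to find an equally short substitute in quantum $K$-theory.

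\subsection{Organization of the paper}

Section \ref{S:rule} fixes conventions and states the rule. Section \ref{S:proof} deduces it from two propositions, which are proved in Sections \ref{S:euler} and \ref{S:remainders}, independently of each other.

\section{The equivariant rim hook rule}\label{S:rule}

Fix integers $0<k<n$. Partitions have at most $k$ parts, cohomology has integer coefficients, and degrees and dimensions are complex.

\subsection{Factorial Schur polynomials and Schubert classes}

For $N\geq n$, let $\cP_{kN}$ be the set of partitions $\gamma$ with $\gamma_1\leq N-k$, and put
\[
\Lambda_N=\Z[t_1,\dots,t_N],\qquad R_N=\Lambda_N[x_1,\dots,x_k]^{S_k}=\Lambda_N[e_1,\dots,e_k],
\]
where the $e_i$ are the ordinary elementary symmetric polynomials in $x_1,\dots,x_k$. Write $(z|t)^a=(z-t_1)\cdots(z-t_a)$. The \textbf{exponents} of a partition $\gamma$ are the numbers $a_i=\gamma_i+k-i$, so that $a_1>\dots>a_k\geq0$. Its \textbf{factorial Schur polynomial} is
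\begin{equation}\label{E:schur}
s_\gamma=\frac{\det\big((x_j|t)^{a_i}\big)_{1\leq i,j\leq k}}{\det\big(x_j^{k-i}\big)_{1\leq i,j\leq k}}.
\end{equation}
This agrees with the sum over tableaux used in \cite{BMT}; see \cite{MS}.

Let $L_N\subset R_N$ consist of the polynomials of degree at most $N-k$ in each $x_i$. Then
\begin{equation}\label{E:basis}
\{s_\gamma \mid \gamma\in\cP_{kN}\}\ \text{ is a $\Lambda_N$-basis of } L_N.
\end{equation}
Indeed, multiplication by the denominator of \eqref{E:schur} identifies $L_N$ with the skew-symmetric polynomials of degree less than $N$ in each $x_i$. The numerators form a basis of these, because $(z|t)^a$ is monic of degree $a$.

The torus $T_N=(\C^*)^N$ acts on $Gr(k,N)$ and on its tautological sequence $0\to\cS\to\C^N\to\cQ\to0$. Chern classes are equivariant, and the $j$th coordinate line of $\C^N$ has first Chern class $-t_j$. Let $F_r$ be the span of the last $r$ coordinate vectors. For $\gamma\in\cP_{kN}$, the \textbf{Schubert class} $\sigma_\gamma$ is the class of $\{V \mid \dim(V\cap F_{N-k+i-\gamma_i})\geq i \text{ for } 1\leq i\leq k\}$. These classes form a $\Lambda_N$-basis of $H^*_{T_N}(Gr(k,N))$. The classical equivariant Giambelli formula (see \cite[Section 6]{KT} or \cite[Section 4]{AN}) says that the $\Lambda_N$-algebra homomorphism
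\[
\kappa_N\colon R_N\to H^*_{T_N}(Gr(k,N)),\qquad e_i\mapsto c_i(\cS^\vee),
\]
satisfies
\begin{equation}\label{E:giambelli}
\kappa_N(s_\gamma)=\sigma_\gamma\qquad\text{for all }\gamma\in\cP_{kN}.
\end{equation}
Thus our classes and weights are those of \cite{BMT}. We abbreviate $X=Gr(k,n)$, $T=T_n$, $\Lambda=\Lambda_n$, and $\kappa=\kappa_n$.

\subsection{The quantum product}\label{S:quantum}

Let $M_d=\overline{M}_{0,3}(X,d)$ be the projective variety of stable maps $g\colon(C,p_1,p_2,p_3)\to X$ of genus zero and degree $d$, with evaluation maps $\ev_i(g)=g(p_i)$; see \cite{FP}. The ring $QH_T^*(X)$ is the $\Lambda[q]$-module $H_T^*(X)[q]$ with the product
\begin{equation}\label{E:product}
\alpha\star\beta=\alpha\cdot\beta+\sum_{d\geq1}q^d\,(\ev_3)_*\big(\ev_1^*\alpha\cdot\ev_2^*\beta\big),\qquad \alpha,\beta\in H_T^*(X),
\end{equation}
where the $d$th term is computed on $M_d$. It is a commutative, associative, graded $\Lambda[q]$-algebra with unit $1$ and $\deg q=n$. Setting every $t_i=0$ gives ordinary quantum cohomology. These facts are due to Kim \cite{Kim}; see also \cite[Section 3]{Mih1}.

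\subsection{Rim hooks and the reduction map}

An \textbf{$n$-rim hook} of $\gamma$ is a connected skew diagram $\gamma/\delta$ with $n$ boxes and no $2\times2$ square. Its \textbf{height} is the number of rows it occupies. Removing $n$-rim hooks until none is left yields the \textbf{$n$-core} of $\gamma$.

Removing an $n$-rim hook that occupies rows $r,\dots,s$ changes the lengths of those rows to $\gamma_{r+1}-1,\dots,\gamma_s-1,\gamma_r-n+s-r$. Its effect on the exponents is therefore
\begin{equation}\label{E:exponents}
(a_r,a_{r+1},\dots,a_s)\longmapsto(a_{r+1},\dots,a_s,a_r-n).
\end{equation}
There is an $n$-rim hook with top row $r$ exactly when $a_r-n$ is nonnegative and is not an exponent of $\gamma$; see \cite[Section 2.7]{JK}.

\begin{definition}[\cite{BMT}]
On coefficients, let $\varphi\colon\Lambda_{2n-1}\to\Lambda$ be the ring homomorphism $t_i\mapsto t_{i\bmod n}$, with residues taken in $\{1,\dots,n\}$. If $\gamma\in\cP_{k,2n-1}$ reaches its $n$-core $\nu$ by the removal of $d$ rim hooks of heights $\varepsilon_1,\dots,\varepsilon_d$, set
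\[
\varphi(\sigma_\gamma)=
\begin{cases}
\prod_{i=1}^d\big((-1)^{\varepsilon_i-k}q\big)\,\sigma_\nu&\text{if }\nu\in\cP_{kn},\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

For $\lambda\in\cP_{kn}$, let $\widehat{\sigma_\lambda}$ denote the Schubert class of $Gr(k,2n-1)$ indexed by $\lambda$.

\begin{theorem}[Equivariant Rim Hook Rule \cite{BMT}]\label{T:main}
Let $\lambda,\mu\in\cP_{kn}$. If $\widehat{\sigma_\lambda}\cdot\widehat{\sigma_\mu}=\sum_\gamma c_{\lambda,\mu}^\gamma\sigma_\gamma$ in $H^*_{T_{2n-1}}(Gr(k,2n-1))$, then
\[
\sigma_\lambda\star\sigma_\mu=\sum_{\gamma\in\cP_{k,2n-1}}\varphi(c_{\lambda,\mu}^\gamma)\,\varphi(\sigma_\gamma)\qquad\text{in } QH_T^*(Gr(k,n)).
\]
\end{theorem}

\begin{example}
Take $k=1$ and $n=3$. On $Gr(1,5)$ we have
\[
\widehat{\sigma_2}\cdot\widehat{\sigma_2}=(t_3-t_1)(t_3-t_2)\sigma_2+(t_3+t_4-t_1-t_2)\sigma_3+\sigma_4.
\]
The reduction sends $t_4\mapsto t_1$, $\sigma_3\mapsto q$, and $\sigma_4\mapsto q\sigma_1$. On the projective plane, therefore,
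\[
\sigma_2\star\sigma_2=(t_3-t_1)(t_3-t_2)\sigma_2+(t_3-t_2)q+q\sigma_1.
\]
\end{example}

\section{Symmetric polynomials in the quantum ring}\label{S:proof}

The ring $R=\bigcup_NR_N$ is a polynomial ring in $e_1,\dots,e_k$ and $t_1,t_2,\dots$. Hence there is a unique ring homomorphism
\[
\psi\colon R\to QH_T^*(X),\qquad e_i\mapsto c_i(\cS^\vee),\qquad t_i\mapsto t_{i\bmod n}.
\]
The next two propositions give its value on every factorial Schur polynomial. The first is a form of Mihalcea's equivariant quantum Giambelli formula \cite{Mih2}. The second is the equivariant version of the Main Lemma of \cite{BCFF}; compare \cite[Section 5]{BMT}. We prove both below, after deducing the theorem.

\begin{proposition}\label{P:inside}
If $\lambda\in\cP_{kn}$, then $\psi(s_\lambda)=\sigma_\lambda$.
\end{proposition}

\begin{proposition}\label{P:outside}
Let $\gamma$ be a partition.
\begin{enumerate}
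\item[(a)] If $\gamma/\delta$ is an $n$-rim hook of height $\varepsilon$, then $\psi(s_\gamma)=(-1)^{\varepsilon-k}q\,\psi(s_\delta)$.
\item[(b)] If $\gamma\notin\cP_{kn}$ and $\gamma$ has no $n$-rim hook, then $\psi(s_\gamma)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $2(n-k)\leq 2n-1-k$, the product $s_\lambda s_\mu$ lies in $L_{2n-1}$. Expand it in the basis \eqref{E:basis}. Applying $\kappa_{2n-1}$ and \eqref{E:giambelli} identifies the coefficients, and gives the polynomial identity
\[
s_\lambda s_\mu=\sum_{\gamma\in\cP_{k,2n-1}}c_{\lambda,\mu}^\gamma\, s_\gamma.
\]
Now apply $\psi$. The left side becomes $\sigma_\lambda\star\sigma_\mu$ by Proposition \ref{P:inside}. On the right, $\psi(c_{\lambda,\mu}^\gamma)=\varphi(c_{\lambda,\mu}^\gamma)$ by definition, and $\psi(s_\gamma)=\varphi(\sigma_\gamma)$ by Propositions \ref{P:inside} and \ref{P:outside}.
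\end{proof}

\begin{remark}
The number $2n-1$ enters only through the degree bound. The same proof computes a product of any number of classes $\sigma_{\lambda^{(i)}}$ from $Gr(k,N)$, for every $N\geq n$ with $N-k\geq\sum_i\lambda^{(i)}_1$.
\end{remark}

\section{Euler classes and matrices of bounded rank}\label{S:euler}

For $J\subset\{1,\dots,n\}$, put
\[
f_J=\prod_{j\in J}\prod_{i=1}^k(x_i-t_j)\in R_n.
\]
Then $\kappa(f_J)$ is the Euler class of the bundle $\cE_J=\Hom(\cS,\C^J)$ on $X$. The coordinate projection $\pi_J\colon\C^n\to\C^J$ gives this bundle a $T$-invariant section $V\mapsto\pi_J|_V$.

\begin{lemma}\label{L:noq}
If $I,J\subset\{1,\dots,n\}$ are disjoint and $m=|I|+|J|\leq n-k$, then $\kappa(f_I)\star\kappa(f_J)=\kappa(f_{I\cup J})$.
\end{lemma}

\begin{proof}
Since $f_If_J=f_{I\cup J}$, we must show that for $d\geq1$ the coefficient $\eta\in H_T^*(X)$ of $q^d$ in the product vanishes. Its degree is $mk-dn$, which is negative unless $d<\min(m,k)$. So assume $d<\min(m,k)$, and consider the closed $T$-stable set
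\[
Z=\{V\in X \mid \rank(\pi_{I\cup J}|_V)\leq d\}.
\]
Its preimage in the space of $n\times k$ matrices of rank $k$ is the locus where a fixed $m\times k$ submatrix has rank at most $d$. As $m+k\leq n$, we get
\[
\codim Z=(m-d)(k-d)=mk-d(m+k)+d^2>mk-dn=\deg\eta.
\]
Because $X$ is smooth, the restriction $H_T^*(X)\to H_T^*(X\setminus Z)$ is injective in degrees less than $\codim Z$. It therefore suffices to show that $\eta$ vanishes on $X\setminus Z$.

By \eqref{E:product}, $\eta$ is the pushforward along $\ev_3$ of the Euler class of $\ev_1^*\cE_I\oplus\ev_2^*\cE_J$. This bundle has the invariant section $g\mapsto(\pi_I|_{g(p_1)},\pi_J|_{g(p_2)})$. Suppose that the section vanishes at a stable map $g\colon C\to X$, and consider the kernel of $g$ in the sense of \cite{Buc}, namely
\[
K=H^0(C,g^*\cS)\subset H^0(C,\mathcal{O}_C^{\oplus n})=\C^n.
\]
It lies in $g(p)$ for every $p\in C$, and Riemann--Roch gives $\dim K\geq\chi(g^*\cS)=k-d$. Since $K$ lies in $g(p_1)$ and $g(p_2)$, it is killed by both $\pi_I$ and $\pi_J$. Since it also lies in $g(p_3)$, we conclude that $g(p_3)\in Z$.

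Thus the section has no zeros on $\ev_3^{-1}(X\setminus Z)$, and the Euler class vanishes there. Proper pushforward commutes with restriction to open sets, so $\eta$ vanishes on $X\setminus Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:inside}]
The $\Lambda$-linear maps $\psi$ and $\kappa$ agree on $1,e_1,\dots,e_k$, and hence on each $f_{\{j\}}$. By Lemma \ref{L:noq} and induction on $|J|$, they agree on $f_J$ whenever $|J|\leq n-k$.

The $\binom nk$ polynomials $f_J$ with $|J|=n-k$ lie in $L_n$. They are linearly independent over $\Lambda$, because substituting $(t_j)_{j\notin J}$ for $(x_1,\dots,x_k)$ kills all of them except $f_J$. By \eqref{E:basis}, $L_n$ has rank $\binom nk$, so they form a basis over the fraction field of $\Lambda$. (Up to scalars, this is the interpolation basis of \cite{CL}.) Since $QH_T^*(X)$ is a free $\Lambda$-module, it follows that $\psi=\kappa$ on all of $L_n$. In particular, $\psi(s_\lambda)=\kappa(s_\lambda)=\sigma_\lambda$ by \eqref{E:giambelli}.
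\end{proof}

\section{Chern polynomials and remainders}\label{S:remainders}

Let $E(z)=\prod_{i=1}^k(z-x_i)\in R[z]$. Applying $\psi$ to its coefficients gives the monic polynomial $A(z)=\sum_{i=0}^kc_i(\cS)z^{k-i}$. Put also $B(z)=\sum_{j=0}^{n-k}c_j(\cQ)z^{n-k-j}$. The following relation goes back to \cite{Wit,GK}, and we recall its proof by the degree argument of \cite{Wit,ST}.

\begin{lemma}\label{L:whitney}
In $QH_T^*(X)[z]$ we have $A(z)\star B(z)=(z|t)^n+(-1)^kq$.
\end{lemma}

\begin{proof}
For the cup product, the Whitney formula gives $A(z)\cdot B(z)=(z|t)^n$. Since $\deg q=n$, the only product of coefficients that can have a quantum term is $c_k(\cS)\star c_{n-k}(\cQ)$, and that term is an integer multiple of $q$. We may compute the integer non-equivariantly. There $(-1)^kc_k(\cS)$ is the class of $\{V \mid V\subset H\}$ for a general hyperplane $H$, and $c_{n-k}(\cQ)$ is the class of $\{V \mid w\in V\}$ for a general vector $w$. So the integer is $(-1)^k$ times the number of lines in $X$ that meet these two loci and pass through a general point $V_0$.

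A line in $X$ is a pencil $\{V \mid U\subset V\subset W\}$ with $\dim U=k-1$ and $\dim W=k+1$. The conditions hold exactly when $U=V_0\cap H$ and $W=V_0+\C w$, so there is one such line.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:outside}]
For $a\geq0$, write the remainder of $(z|t)^a$ on division by $E(z)$ as $\sum_{l=1}^k\rho_{a,l}z^{k-l}$, and put $\rho_a=(\rho_{a,1},\dots,\rho_{a,k})\in R^k$. Since $E(x_j)=0$, we have $(x_j|t)^a=\sum_l\rho_{a,l}x_j^{k-l}$. Taking determinants turns \eqref{E:schur} into $s_\gamma=\det(\rho_{a_1},\dots,\rho_{a_k})$. With $v_a=\psi(\rho_a)$, we therefore have
\begin{equation}\label{E:det}
\psi(s_\gamma)=\det(v_{a_1},\dots,v_{a_k}),
\end{equation}
where the determinant is computed in $QH_T^*(X)$.

The vector $v_a$ lists the coefficients of the remainder of $\psi((z|t)^a)$ on division by $A(z)$. The weights $\psi(t_i)$ have period $n$, so $\psi((z|t)^{a+n})=(z|t)^n\,\psi((z|t)^a)$. By Lemma \ref{L:whitney}, $(z|t)^n\equiv(-1)^{k-1}q$ modulo $A(z)$. Hence
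\begin{equation}\label{E:period}
v_{a+n}=(-1)^{k-1}q\,v_a\qquad\text{for all }a\geq0.
\end{equation}

(a) Let the rim hook occupy rows $r,\dots,s$, so that $\varepsilon=s-r+1$. In \eqref{E:det}, replace the row $v_{a_r}$ by $(-1)^{k-1}q\,v_{a_r-n}$, and move it past the next $\varepsilon-1$ rows. By \eqref{E:exponents}, the result is
\[
\psi(s_\gamma)=(-1)^{k-1}(-1)^{\varepsilon-1}q\,\psi(s_\delta)=(-1)^{\varepsilon-k}q\,\psi(s_\delta).
\]

(b) Since $\gamma_1>n-k$, we have $a_1\geq n$. As there is no $n$-rim hook, $a_1-n=a_j$ for some $j>1$. By \eqref{E:period}, the first row in \eqref{E:det} is a multiple of the $j$th, so the determinant is zero.
\end{proof}

\end{document}
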